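# Equivariant splittings of BGG sequences: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffeng showed that a Bernstein–Gelfand–Gelfand (BGG) sequence gives an equivariant Fredholm module whenever it has an equivariant splitting, and he computed its K-homology class for compact groups. We decide whether such a splitting exists, for every compact regular parabolic geometry and every group of automorphisms. It exists exactly when the group is relatively compact or the geometry is a flag manifold of a rank one group. This holds even when the splitting may be an arbitrary bounded operator. We extend the index theorem to all these groups. The proof has two new ingredients: an equivariant splitting forces uniform quasiconformality, and in higher rank uniform quasiconformality forces compactness.

## 1. Introduction

Let $G$ be a connected semisimple Lie group with finite centre, and let $P$ be a parabolic subgroup. As usual, we assume that $\mathfrak p$ contains no simple ideal of $\mathfrak g$; such ideals act trivially on $G/P$.

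By a *geometry* we mean a regular parabolic geometry $(\mathcal G\to X,\omega)$ of type $(G,P)$ on a compact connected manifold of dimension at least two [CS]. We write $\operatorname{Aut}$ for its automorphism group. A nonzero finite-dimensional representation $W$ of $G$ gives a tractor bundle $E_W$ and a sequence of differential operators $\mathrm{BGG}(W)$ [CSS]. This is a graded Rockland sequence [DH1].

A *splitting* is a contracting homotopy modulo compact operators. Goffeng [Go] distinguishes *Heisenberg splittings*, which are pseudodifferential, from *Rockland splittings*, which need only be bounded on the Heisenberg–Sobolev spaces. The definitions are recalled in §2.

### Previous results

The three main theorems of [Go] are as follows.

1. If a graded Rockland sequence has a $\Gamma$-equivariant Rockland splitting, it defines a Fredholm module that commutes with $\Gamma$ modulo compact operators. The action need not be unitary.
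2. On $G/P$, a $G$-equivariant *Heisenberg* splitting exists if $G$ has real rank one. It does not exist if the split centre $A_P$ of the Levi factor has dimension greater than one.
3. For a *compact* group $\Gamma$ of automorphisms, $[\mathrm{BGG}(W)]=\mathrm{Euler}(X)\cap[E_W]$ in $K_0^\Gamma(X)$.

These theorems leave open maximal parabolics in higher rank, general subgroups of $G$, and noncompact groups on curved geometries. Goffeng also asks whether equivariant Rockland splittings can be found outside the Heisenberg calculus, in particular for $SL(3,\mathbb R)$ and $SL(3,\mathbb C)$ [Go, §2].

In rank one, equivariant cycles go back to Kasparov, Julg–Kasparov [JK] and Julg [Ju]. Fries–Goffeng–Masters [FGM] construct cycles for Rockland complexes on which the action is assumed to be conformal. They exclude higher rank groups from that framework using Puschnigg's theorem [Pu]. That theorem concerns finitely summable modules with unitary actions of higher rank groups and their lattices.

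On the geometric side, Frances [Fr] extended the theorems of Ferrand–Obata and Schoen to all rank one geometries. In higher rank, Bader–Frances–Melnick [BFM] prove rigidity for connected groups of maximal rank. The direct analogue of Frances's theorem is false in higher rank; see for example [Er].

### New results

Let $H=T^{-1}X$ be the smallest term of the filtration of $TX$, and fix a metric on it. The *distortion* of a filtration-preserving diffeomorphism $g$ is
$$\kappa_g(x)=\|dg|_{H_x}\|\,\|(dg|_{H_x})^{-1}\|,\qquad \kappa_g=\max_x\kappa_g(x).$$
A group is *uniformly quasiconformal* if $\kappa_g$ is bounded on it. This does not depend on the metric.

**Theorem A.** *For any geometry, any $W\neq0$ and any subgroup $\Gamma\subset\operatorname{Aut}$, the following conditions on $D=\mathrm{BGG}(W)$ are equivalent.*

- **(a)** *$D$ has a $\Gamma$-equivariant Heisenberg splitting.*
- **(b)** *$D$ has a $\Gamma$-equivariant Rockland splitting of some Sobolev order.*
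- **(c)** *For some Sobolev order there is a bounded operator $B$ such that $BD+DB-1$ is compact and the conjugates of $B$ under $\Gamma$ are bounded in essential norm.*
- **(d)** *$\Gamma$ is uniformly quasiconformal.*
- **(e)** *Either $\Gamma$ is relatively compact in $\operatorname{Aut}$, or $G$ has real rank one and the geometry is the model $G/P$.*

In particular, if $G$ has real rank at least two, then no unbounded subgroup of $G$ admits an equivariant Rockland splitting on $G/P$. This covers maximal parabolics, lattices, and even infinite discrete cyclic groups. It answers Goffeng's question for $SL(3)$ negatively. It also shows that a side remark in [Go, §2], asserting Heisenberg splittings for rank one subgroups of $SL(3)$, fails for unbounded subgroups.

Theorem A concerns the BGG operators themselves on Heisenberg–Sobolev spaces. It does not conflict with Yuncken's cycle for $SL(3,\mathbb C)$ [Yu], which uses different operators and spaces.

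The classification lets us remove compactness from Goffeng's index theorem whenever a splitting exists.

**Theorem B.** *Let $\Gamma\subset\operatorname{Aut}$ be a closed subgroup satisfying the conditions of Theorem A. Then $\mathrm{BGG}(W)$ defines a Kasparov cycle with unitary $\Gamma$-action, and*
$$[\mathrm{BGG}(W)]=\mathrm{Euler}_\Gamma(X)\cap[E_W]\quad\text{in }KK_0^\Gamma(C(X),\mathbb C).$$
*If $\Gamma$ is noncompact, this class vanishes unless $\mathfrak g=\mathfrak{so}(2n+1,1)$. In that case the $G$-equivariant class is nonzero for every $W\neq0$.*

For noncompact $\Gamma$, the classes on the right are defined in §7. Theorem A rests on the next two theorems.

**Theorem C.** *Let a group $\Gamma$ act on a compact Carnot manifold by filtration-preserving diffeomorphisms.*

1. *Let $D$ be an equivariant graded Rockland sequence of differential operators that is nowhere algebraically exact (§2). If $D$ satisfies condition (c), then $\Gamma$ is uniformly quasiconformal.*
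2. *Suppose that $H$ generates each osculating Lie algebra. Then the weighted de Rham complex has an equivariant Rockland splitting of some order if and only if $\Gamma$ is uniformly quasiconformal. The same holds for the Rumin complex of a contact manifold.*
3. *There is a smooth action of $\mathbb Z$ on the two-torus for which the de Rham complex has an equivariant Rockland splitting but no equivariant Heisenberg splitting.*

So on general Carnot manifolds, Goffeng's question has a positive answer.

**Theorem D.** *Suppose that $G$ has real rank at least two. Then for any geometry and any $C$, the set $\{f\in\operatorname{Aut}:\kappa_f\le C\}$ is compact.*

## 2. Conventions and quoted facts

Let $X$ be a compact Carnot manifold. Thus $TX$ has a filtration $H=T^{-1}X\subset T^{-2}X\subset\cdots$ compatible with Lie brackets. Fix a smooth positive density on $X$.

We use the following properties of the Heisenberg calculus $\Psi^m$. They come from [EY, DH1, DH2, AMY] and are reviewed in [Go, §4].

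**(H1)** The principal symbol $\sigma$ is multiplicative, preserves adjoints, and has kernel $\Psi^{m-1}$. It is natural under filtration-preserving diffeomorphisms and bundle isomorphisms.

A symbol can be evaluated in each nontrivial irreducible unitary representation of an osculating group. In particular, each nonzero $\xi\in H_x^*$ defines a character, and hence a matrix $\sigma(A)(x,\xi)$. This matrix is continuous in $(x,\xi)$ and positively homogeneous of degree $m$ in $\xi$.

**(H2)** For each real $t$ there is $\Lambda_t\in\Psi^t$ with inverse in $\Psi^{-t}$. It can be chosen invariant under a given compact group. Put $W_H^t=\Lambda_t^{-1}L^2$. An operator in $\Psi^m$ is bounded $W_H^t\to W_H^{t'}$ if $t'\le t-m$, and compact if $t'<t-m$.

**(H3)** An operator in $\Psi^m$ is left Fredholm $W_H^t\to W_H^{t-m}$ if and only if its symbol is injective on smooth vectors in all the representations in (H1) [Go, Theorem 4.3].

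### Sequences

Let $E=\bigoplus_jE_j$ be a finite sum of filtered vector bundles. Split the filtrations, so that $E=\bigoplus_pE[p]$ and the filtration consists of the bundles $\bigoplus_{q\ge p}E[q]$. We call $j$ the degree and $p$ the weight. Choose a Hermitian metric making all the $E_j[p]$ orthogonal.

An operator has *graded order zero* if its block $E[p]\to E[q]$ lies in $\Psi^{q-p}$. Its symbol is taken blockwise. Such an operator is bounded on
$$\mathcal H^s=\bigoplus_pW_H^{s-p}(E[p]),$$
and it is compact if its symbol vanishes. We norm $\mathcal H^s$ so that $\Lambda=\bigoplus_p\Lambda_{s-p}:\mathcal H^s\to L^2(E)$ is unitary. We write $\|\cdot\|_e$ for the essential norm.

A *graded Rockland sequence* is an operator $D$ of graded order zero and degree one whose symbol is an exact complex in every representation in (H1). Sequences of other orders reduce to this case by shifting weights. Every such $D$ has a contracting homotopy modulo compact operators [Go, Lemma 6.1].

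All our sequences consist of differential operators. Hence $d_x(\eta):=\sigma(D)(x,\eta)$ is a polynomial in $\eta\in H_x^*$, and $d_x(\eta)^2=0$. Its $(q,p)$ block is homogeneous of degree $q-p$, and vanishes unless $q-p$ is a nonnegative integer.

We call $D$ *nowhere algebraically exact* if the complex $(E_x,d_x(0))$ has nonzero cohomology for every $x$. This excludes examples such as the identity map of a bundle, which splits equivariantly for every group.

### Splittings

We call $D$ *equivariant* if $\Gamma$ acts on each $E_j$ by smooth filtration-preserving bundle maps that fix $\sigma(D)$. Write $\pi(g)$ for the action on sections. The following is [Go, Definition 6.2].

- An *equivariant Heisenberg splitting* is an operator $B$ of graded order zero and degree $-1$ whose symbol $b$ is $\Gamma$-invariant and satisfies $b^2=0$ and $b\sigma(D)+\sigma(D)b=1$.
- An *equivariant Rockland splitting of order $s$* is a bounded operator $B$ of degree $-1$ on $\mathcal H^s$ with the following properties modulo compact operators: $B^2=0$, $BD+DB=1$, and $B$ commutes with $C^\infty(X)$ and $\pi(\Gamma)$.

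Let $g_x:E_x\to E_{gx}$ be the weight-preserving part of the action, and let $\pi_0$ be the corresponding action on sections. The other blocks raise the weight, so $\pi(g)-\pi_0(g)$ is compact on $\mathcal H^s$. Put $g\eta=\eta\circ(dg|_{H_x})^{-1}$. Equivariance gives
$$g_x\,d_x(\eta)\,g_x^{-1}=d_{gx}(g\eta).\tag{2.1}$$

## 3. A splitting bounds the distortion

An arbitrary bounded operator has no symbol. The following lemma provides a substitute.

**Lemma 3.1.** *For each nonzero $\xi\in H_x^*$ there is a unital linear map $\Phi:\mathbb B(L^2(E))\to\operatorname{End}(E_x)$ such that $\|\Phi(S)\|\le\|S\|_e$ and*
$$\Phi(A_1SA_2)=\sigma(A_1)(x,\xi)\,\Phi(S)\,\sigma(A_2)(x,\xi)\qquad(A_1,A_2\in\Psi^0).$$

*Proof.* Let $A\in\Psi^0$ and $\mu=\|\sigma(A)(x,\xi)\|$. The symbol of $\mu^2-A^*A$ is not injective at $(x,\xi)$. By (H3), this operator is not Fredholm, so $\mu\le\|A\|_e$.

Evaluation of symbols at $(x,\xi)$ therefore extends to a unital $*$-homomorphism on the closure of $\Psi^0$ in the Calkin algebra. Arveson's theorem extends it to a unital completely positive map on the whole Calkin algebra. This map is contractive, and $\Psi^0$ lies in its multiplicative domain [Pa, Theorems 7.5 and 3.18]. ∎

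Theorem C(1) follows from the next estimate.

**Proposition 3.2.** *Let $D$ be equivariant and nowhere algebraically exact. Let $B$ be bounded on $\mathcal H^s$, with $BD+DB-1$ compact. Suppose that*
$$\|B\|_e\le\beta,\qquad\|\pi(g)B\pi(g)^{-1}\|_e\le\beta.$$
*Then $\kappa_g\le C\beta^{2r}$, where $r=\operatorname{rank}E$ and $C$ is independent of $g$ and $B$.*

*Proof.* Fix $x$ and a nonzero $\xi\in H_x^*$. Put $\ell=\sigma(\Lambda)(x,\xi)$ and $\ell'=\sigma(\Lambda)(gx,g\xi)$, taken blockwise.

**Step 1: one matrix with two bounds.** Put $\tilde B=\Lambda B\Lambda^{-1}$ and $b=\ell^{-1}\Phi(\tilde B)\ell$. Since $\Lambda D\Lambda^{-1}\in\Psi^0$, Lemma 3.1 gives
$$b\,d_x(\xi)+d_x(\xi)\,b=1,\qquad\|\ell b\ell^{-1}\|\le\beta.\tag{3.1}$$

On $L^2(E)$ we have the polar decomposition $\pi_0(g)=Oa$. Here $O$ is unitary and $a$ is multiplication by $(\operatorname{Jac}_g(y)\,g_y^*g_y)^{1/2}$. Hence $\Lambda\pi_0(g)\Lambda^{-1}=Oc$, where
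$$c=a\,\big(\pi_0(g)^{-1}\Lambda\pi_0(g)\big)\,\Lambda^{-1}.$$
Both $c$ and $c^{-1}$ lie in $\Psi^0$, and $\|c\tilde Bc^{-1}\|_e\le\beta$. By naturality,
$$\sigma(c)(x,\xi)=\big(a(x)g_x^{-1}\big)\,\ell'g_x\ell^{-1}.$$
The factor $a(x)g_x^{-1}$ is a scalar multiple of a unitary. Applying $\Phi$ to $c\tilde Bc^{-1}$ therefore gives
$$\|\ell'g_x\,b\,g_x^{-1}\ell'^{-1}\|\le\beta.\tag{3.2}$$

**Step 2: a polynomial bounded on two ellipsoids.** Define
$$\Theta(\eta)=\det\big(b\,d_x(\eta)+d_x(\eta)\,b\big),\qquad\eta\in H_x^*.$$
The degree of $\Theta$ is bounded in terms of $D$ alone, and $\Theta(\xi)=1$.

We also have $\Theta(0)=0$. Otherwise $b\,d_x(0)+d_x(0)\,b$ would be an invertible null-homotopic chain map of $(E_x,d_x(0))$, and this complex would be exact.

By (H1) and compactness of $X$, the $(q,p)$ block of $\ell\,d_x(\eta)\ell^{-1}$ has norm at most a constant times
$$|\xi|^{s-q}\,|\eta|^{q-p}\,|\xi|^{p-s}=(|\eta|/|\xi|)^{q-p}.$$
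Only blocks with $q\ge p$ occur. So (3.1) gives $|\Theta(\eta)|\le C_1\beta^r$ whenever $|\eta|\le|\xi|$. Conjugating by $\ell'g_x$ instead, and using (2.1) and (3.2), gives the same bound whenever $|g\eta|\le|g\xi|$.

On polynomials of bounded degree, the supremum norm on the unit ball controls the Lipschitz constant on that ball. Thus, with $L=C_2\beta^r$,
$$|1-\Theta(\eta)|\le L\frac{|\xi-\eta|}{|\xi|}\quad\text{if }|\eta|\le|\xi|,\qquad|\Theta(\eta)|\le L\frac{|g\eta|}{|g\xi|}\quad\text{if }|g\eta|\le|g\xi|.\tag{3.3}$$
The constant $C_2$ does not depend on $x$, $\xi$, $g$ or $B$.

**Step 3: the choice of $\xi$.** Suppose that $\kappa=\kappa_g(x)>1$. The singular value decomposition gives orthonormal $\eta,\zeta\in H_x^*$ with $g\eta\perp g\zeta$ and $|g\zeta|=\kappa|g\eta|$. Take $\xi=\eta+\kappa^{-1/2}\zeta$.

Then $|\xi|\ge|\eta|=1$ and $|g\xi|\ge\kappa^{1/2}|g\eta|$. Adding the two inequalities in (3.3) gives $1\le2L\kappa^{-1/2}$, so $\kappa\le4L^2$. This bound also holds when $\kappa=1$, because (3.3) with $\eta=0$ gives $L\ge1$. ∎

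## 4. Splittings for uniformly quasiconformal groups

**Lemma 4.1.** *Let $T$ be an element of a unital $C^*$-algebra with $T^2=0$ and $bT+Tb=1$ for some $b$. Then $\Delta=T^*T+TT^*$ is invertible and commutes with $T$ and $T^*$. The element $b'=T^*\Delta^{-1}$ satisfies $b'^2=0$ and $b'T+Tb'=1$.*

*Proof.* In a faithful representation,
$$\|v\|^2=\langle bTv,v\rangle+\langle bv,T^*v\rangle\le\|b\|\,\|v\|\,(\|Tv\|+\|T^*v\|).$$
So $\Delta$ is bounded below. The other assertions follow from $T^2=0$. ∎

Put $\nu_g(x)=|\det(dg|_{H_x})|^{1/\operatorname{rank}H}$. This is a smooth positive cocycle. We write $\asymp$ for two-sided bounds that are uniform in $g$ and $x$.

The next proof uses an invariant *measurable* conformal structure, an idea of Sullivan and Tukia [Tu]. Measurable conformal structures were used to build Fredholm modules in [CST].

**Proposition 4.2.** *Suppose that $H$ generates each osculating algebra and that $\Gamma$ is uniformly quasiconformal. Let $D$ be an equivariant graded Rockland sequence with integer weights such that*
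$$|g_xe|\asymp\nu_g(x)^{-p}|e|\qquad(e\in E[p]_x).\tag{4.1}$$
*Then $D$ has an equivariant Rockland splitting of every integer order $s\ge\max p$.*

*Proof.* Choose connections, and let $\nabla_H^t$ be the $t$-fold covariant derivative along $H$. Define
$$\mathcal E=\bigoplus_p(H^*)^{\otimes(s-p)}\otimes E[p],\qquad J=\bigoplus_p\nabla_H^{s-p}:\mathcal H^s\to L^2(\mathcal E).$$

In a representation of the osculating group, the symbol of $\nabla_H^t$ sends $v$ to the tensor $(Y_1,\dots,Y_t)\mapsto Y_1\cdots Y_tv$. A vector killed by $H_x$ is invariant, so it vanishes if the representation is nontrivial and irreducible. By induction on $t$, the symbol is injective. Thus $J$ is left Fredholm by (H3).

The symbol of $J$ does not depend on the connections. Hence $J$ intertwines the actions of $\Gamma$, and those of $C^\infty(X)$, modulo compact operators.

Uniform quasiconformality and (4.1) give $|ge|\asymp\nu_g(x)^{-s}|e|$ on $\mathcal E_x$. In each degree separately, define
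$$N_x(e)=\sup_{g\in\Gamma}\nu_g(x)^s|ge|.$$
These norms are uniformly equivalent to the given ones. They are lower semicontinuous on $\mathcal E$, hence Borel. The cocycle identity gives $N_{gx}(ge)=\nu_g(x)^{-s}N_x(e)$.

For $\alpha\in\mathcal E_x^*$, average $|\alpha(e)|^2$ over the unit ball of $N_x$. This defines a Hermitian form on $\mathcal E_x^*$. Its dual is a Borel Hermitian metric on $\mathcal E$, uniformly equivalent to the given metric, with the same transformation law as $N$.

Use this metric on $L^2(\mathcal E)$, with different degrees orthogonal. The action $\pi_{\mathcal E}$ then satisfies
$$\pi_{\mathcal E}(g)^*\pi_{\mathcal E}(g)=\phi_g,\qquad\phi_g=\operatorname{Jac}_g\nu_g^{-2s}\in C^\infty(X).$$

Give $\mathcal H^s$ the equivalent inner product $\langle Ju,Jv\rangle+\langle u,v\rangle_{\mathcal H^{s-1}}$. In its Calkin algebra we have $J^*J=1$. Consequently, in that algebra,
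$$f^*=\bar f\quad(f\in C^\infty(X)),\qquad\pi(g)^*=\phi_g\,\pi(g)^{-1}.$$
So the algebra generated by $C^\infty(X)$ and $\pi(\Gamma)$ is closed under adjoints. Its commutant in the Calkin algebra is therefore a $C^*$-algebra.

This commutant contains $D$, so it contains $D^*(D^*D+DD^*)^{-1}$. By Lemma 4.1, any lift of this element of degree $-1$ is an equivariant Rockland splitting. ∎

**Proof of Theorem C(2).** Give weight $i$ to covectors dual to $T^{-i}X/T^{-i+1}X$, and extend the weights additively to forms. The de Rham complex and the contact Rumin complex are then equivariant graded Rockland sequences [DH1]. In both, $d_x(0)$ vanishes in degree zero. So both are nowhere algebraically exact, and necessity follows from part (1).

Conversely, let $\Gamma$ be uniformly quasiconformal. Iterated brackets give equivariant surjections $H^{\otimes i}\to T^{-i}X/T^{-i+1}X$. Hence $dg$ has norm $O(\nu_g^i)$ on this quotient. Applying the same bound to $g^{-1}$ gives the matching lower bound. Taking duals, exterior powers and invariant subquotients gives (4.1) for both complexes. Now apply Proposition 4.2. ∎

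**Proof of Theorem C(3).** We use a skew product of Furstenberg type on $\mathbb R^2/\mathbb Z^2$, with the trivial filtration. Choose an irrational $a$ and integers $2\le n_1<n_2<\cdots$ with $\operatorname{dist}(n_ka,\mathbb Z)\le n_k^{-k}$. The function
$$\psi(x)=\sum_kk^{-2}\cos(2\pi n_kx)$$
is continuous but not smooth. The function $\psi(x+a)-\psi(x)$ is smooth with mean zero, so it equals $\varphi'$ for a smooth periodic $\varphi$.

Let $f(x,y)=(x+a,y+\varphi(x))$. Then
$$df^n=\begin{pmatrix}1&0\\ \psi(x+na)-\psi(x)&1\end{pmatrix}$$
is bounded uniformly in $n\in\mathbb Z$. By part (2), an equivariant Rockland splitting exists.

Suppose there were an equivariant Heisenberg splitting. Evaluate the symbol of its component from one-forms to functions at the invariant covector $dx$. Up to a constant factor, the result is a smooth invariant complex vector field $\partial_x+v\,\partial_y$. Invariance means that $v\circ f=v+\varphi'$.

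It follows that $\int v(x,y)\,dy-\psi(x)$ is continuous and invariant under rotation by $a$, hence constant. Then $\psi$ is smooth, a contradiction. ∎

## 5. Proof of Theorem D

We first bound the higher jets of an automorphism in terms of its Jacobian. We then bound the Jacobian by a volume estimate. The first step is in the spirit of Zalcman's rescaling lemma and of the holonomy sequences in [Fr, FM]. For the structure theory used below, see [CS, Kn].

### 5.1. Notation

Write $\mathfrak g=\bigoplus_j\mathfrak g_j$ for the grading defined by $P$, and $h$ for the grading element. Put
$$\mathfrak g^j=\bigoplus_{i\ge j}\mathfrak g_i,\qquad\mathfrak n=\bigoplus_{j<0}\mathfrak g_j,\qquad N=\exp\mathfrak n.$$
Then $\mathfrak p=\mathfrak g^0$ and $P=G_0\exp\mathfrak g^1$. Subscripts $\mathfrak n$, $\mathfrak p$ and $j$ denote the corresponding components.

The space $\mathfrak g_{-1}$ generates $\mathfrak n$. Moreover, $\mathfrak g_{-1}$ and $\mathfrak g_1$ together generate $\mathfrak g$: they generate an ideal, and the complementary ideal lies in $\mathfrak g_0$.

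Choose a Cartan involution sending $h$ to $-h$. It gives an inner product on $\mathfrak g$ and a maximal compact subgroup $K$. Put $K_0=K\cap G_0$.

Let $\delta_r=\exp(-(\log r)h)$. It is central in $G_0$ and acts on $\mathfrak g_j$ by $r^{-j}$. For $p\in P$, define
$$\chi(p)=|\det\operatorname{Ad}(p)|_{\mathfrak g/\mathfrak p}|^{1/Q},\qquad Q=\sum_{j>0}j\dim\mathfrak g_{-j}.$$
Then $\chi(\delta_r)=r$. Let $\kappa(p)$ be the distortion of $\operatorname{Ad}(p)$ on $\mathfrak g^{-1}/\mathfrak p$. The function $\kappa$ is submultiplicative. It is unchanged under multiplication by $K_0$, by $\delta_r$ or by $\exp\mathfrak g^1$.

Since $P/K_0$ is contractible, $\mathcal G$ has a reduction $\mathcal K$ to $K_0$. The space $\mathcal K$ is compact. It defines a Riemannian metric on $X$, which we use from now on.

For $f\in\operatorname{Aut}$ and $u\in\mathcal K$ over $x$, write
$$f(u)=u'p,\qquad p=\delta_\lambda\,m\exp Z,\tag{5.1}$$
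with $u'\in\mathcal K$, $m\in G_0$, $\chi(m)=1$ and $Z\in\mathfrak g^1$. In the frames $u$ and $u'$, the derivative $df$ is $\operatorname{Ad}(p)$ on $\mathfrak g/\mathfrak p$. Hence $\kappa_f(x)=\kappa(m)$, and $\lambda^Q$ is the Jacobian of $f$ at $x$.

Fix $C$ and put $\mathcal F=\{f\in\operatorname{Aut}:\kappa_f\le C\}$. This set is closed for any choice of metric, so it suffices to prove that it is relatively compact.

**Lemma 5.1.** *For $f\in\mathcal F$, the elements $m$ in (5.1) lie in a fixed compact set.*

*Proof.* Let $a=\|\operatorname{Ad}(m)|_{\mathfrak g_{-1}}\|$. All singular values of $\operatorname{Ad}(m)$ on $\mathfrak g_{-1}$ are comparable to $a$. Since $\mathfrak g_{-j}$ is a quotient of $\mathfrak g_{-1}^{\otimes j}$, those on $\mathfrak g_{-j}$ are comparable to $a^j$. The condition $\chi(m)=1$ now gives $a\asymp1$.

Thus $\operatorname{Ad}(m)^{\pm1}$ is bounded on $\mathfrak g_{-1}$, on its dual $\mathfrak g_1$, and therefore on $\mathfrak g$. The map $\operatorname{Ad}:G\to GL(\mathfrak g)$ is proper, and the lemma follows. ∎

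### 5.2. The algebraic lemma

The rank assumption is used only in the next lemma.

**Lemma 5.2.** *Suppose that $G$ has real rank at least two. Let $\Omega\subset P$ have the following properties.*

1. *The function $\kappa$ is bounded on $\Omega$.*
2. *$\Omega$ is invariant under conjugation by $K_0$.*
3. *Let $q\in\Omega$ and $Y\in\mathfrak n$. If $q\exp(tY)=n(t)q(t)$ with $n(t)\in N$ and $q(t)\in P$ for all $t\in[0,1]$, then $q(1)\in\Omega$.*

*Then $\Omega\subset G_0$.*

*Proof.* Choose a maximal split abelian subspace $\mathfrak a\ni h$ for our Cartan involution. Choose positive restricted roots that are nonnegative on $h$. We write $\mathfrak g_\alpha$, with a Greek subscript, for root spaces. Let $U\subset P$ be the group generated by the positive root spaces.

We first show that every $q=m\exp Z\in\Omega$, with $m\in G_0$ and $Z\in\mathfrak g^1$, has $Z_1=0$. Suppose that $Z_1\ne0$.

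**Step 1: a simple root component.** We claim that, after conjugating by $K_0$, the element $Z_1$ has a nonzero component in $\mathfrak g_\alpha$ for some simple root $\alpha$.

Otherwise $\operatorname{Ad}(K_0)Z_1$ lies in the sum $V$ of the nonsimple root spaces in $\mathfrak g_1$. The space $V$ is stable under $\exp\mathfrak a$ and $U\cap G_0$. By the Iwasawa decomposition of $G_0$, it then contains the $G_0$-module generated by $Z_1$.

This module is Killing-orthogonal to $\mathfrak g_{-\alpha}$ for each simple $\alpha$ with $\alpha(h)=1$. These spaces generate $\mathfrak g_{-1}$ as a $\mathfrak g_0$-module, because the negative simple root spaces generate all negative root spaces. So $Z_1$ is orthogonal to $\mathfrak g_{-1}$. Hence $Z_1=0$, a contradiction.

**Step 2: a curve leaving the open Bruhat cell.** Put $U_{\pm\alpha}=\exp(\mathfrak g_{\pm\alpha}+\mathfrak g_{\pm2\alpha})$. Let $U'$ be the subgroup of $U$ corresponding to the other positive roots. Then $U=U_\alpha\ltimes U'$, and $U_{-\alpha}$ normalizes $U'$. By Step 1,
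$$\exp Z=zz',\qquad e\ne z\in U_\alpha,\quad z'\in U'.$$

Let $S$ be the rank one subgroup generated by $U_{\pm\alpha}$, and let $h_\alpha\in\mathfrak a$ be the Killing dual of $\alpha$. A minimal parabolic subgroup of $S$ is $P_S=M_S\exp(\mathbb Rh_\alpha)U_\alpha$, where $M_S\subset K_0$ centralizes $\mathfrak a$. The Bruhat decomposition is
$$S=U_{-\alpha}P_S\sqcup wP_S,$$
where $w$ represents the reflection in $\alpha$.

Since $w^{-1}z^{-1}w\in U_{-\alpha}\setminus\{e\}$, we have $z^{-1}w\notin wP_S$. So $z^{-1}w\in\exp(Y)P_S$ for a unique $Y\in\mathfrak g_{-\alpha}+\mathfrak g_{-2\alpha}$, and $Y\neq0$. Thus $z\exp(tY)$ lies in $wP_S$ exactly when $t=1$. For $0\le t<1$, write
$$z\exp(tY)=n_t\,m_t\exp(\tau_th_\alpha)\,z_t,\qquad n_t\in U_{-\alpha},\ m_t\in M_S,\ z_t\in U_\alpha.$$

Let $\beta$ be the largest positive multiple of $\alpha$ that is a root, and take a unit vector $v\in\mathfrak g_\beta$. For $t<1$, the $\mathfrak g_\beta$-component of $\operatorname{Ad}(z\exp tY)v$ has norm $e^{\tau_t\beta(h_\alpha)}$. At $t=1$, the whole vector lies in $\mathfrak g_{-\beta}$. Hence $\tau_t\to-\infty$ as $t\to1$.

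**Step 3: bounded distortion forces rank one.** Put $z'_t=\exp(-tY)z'\exp(tY)\in U'$. For $0\le t<1$,
$$q\exp(tY)=(mn_tm^{-1})\cdot m\,m_t\exp(\tau_th_\alpha)\,z_tz_t'.$$
The first factor lies in $N$ and the second in $P$. By property 3, applied to $tY$, the second factor lies in $\Omega$. By property 1, $\kappa(\exp(\tau_th_\alpha)z_tz_t')$ is bounded.

The element $\exp(\tau_th_\alpha)z_tz_t'$ acts triangularly on $\mathfrak g^{-1}/\mathfrak p$. Its eigenvalues are $e^{-\tau_t\gamma(h_\alpha)}$, where $\gamma$ runs over the roots with $\gamma(h)=1$. The distortion bounds all ratios of eigenvalues. Since $\tau_t\to-\infty$, all these numbers $\gamma(h_\alpha)$ equal $c:=\alpha(h_\alpha)>0$.

So $h_\alpha-ch$ centralizes $\mathfrak g_{\pm1}$, and therefore $h_\alpha=ch$. Every other simple root $\gamma$ then satisfies
$$0\ge\gamma(h_\alpha)=c\,\gamma(h)\ge0.$$
The other simple roots are thus orthogonal to $\alpha$ and vanish on $h$. They belong to simple ideals contained in $\mathfrak g_0$, and there are no such ideals. So $\alpha$ is the only simple root, contradicting the rank assumption.

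**Step 4: the higher components.** We have proved that $\Omega\subset G_0\exp\mathfrak g^2$. Suppose that $\Omega\subset G_0\exp\mathfrak g^j$ for some $j\ge2$. Take $q=m\exp Z\in\Omega$ and $Y\in\mathfrak g_{-1}$.

For small $t\ge0$, write $q\exp(tY)=n(t)q(t)$. Then $q(t)\in\Omega$ by property 3. Differentiating the factorization gives
$$\dot q\,q^{-1}=(\operatorname{Ad}(q)Y)_{\mathfrak p}.\tag{5.2}$$
At $t=0$ we have $(\operatorname{Ad}(q)Y)_{\mathfrak n}=\operatorname{Ad}(m)Y$. Hence
$$q^{-1}\dot q=Y-e^{-\operatorname{ad}Z}Y\equiv[Z_j,Y]\pmod{\mathfrak g^j}.$$
The left side lies in $\mathfrak g_0\oplus\mathfrak g^j$, while $[Z_j,Y]\in\mathfrak g_{j-1}$. So $[Z_j,\mathfrak g_{-1}]=0$.

It follows that $Z_j$ is Killing-orthogonal to $[\mathfrak g_{-1},\mathfrak g_{1-j}]=\mathfrak g_{-j}$, so $Z_j=0$. Induction on $j$ finishes the proof. ∎

### 5.3. Rescaling

For $Z\in\mathfrak g^1$, put $|Z|_*=\max_j|Z_j|^{1/j}$.

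**Lemma 5.3.** *There is $C_1$ such that $|Z|_*\le C_1(1+\lambda)$ in (5.1), for all $f\in\mathcal F$ and $u\in\mathcal K$.*

*Proof.* For a sequence $v_n\in\mathcal G$ and $q\in P$, write $v_n\rightsquigarrow q$ if
$$v_n=u_n\delta_{r_n}q_n\quad\text{for some }u_n\in\mathcal K,\ r_n\to0,\ q_n\to q\text{ in }P.$$
Let $\Omega$ be the set of $q\in P$ for which there are $f_n\in\mathcal F$ and $v_n\rightsquigarrow e$ with $f_n(v_n)\rightsquigarrow q$. We check the hypotheses of Lemma 5.2.

*Property 1.* Suppose that $v_n=u_n\delta_{r_n}e_n$ with $e_n\to e$, and that $f_n(v_n)=u_n'\delta_{r_n'}q_n$. Then
$$f_n(u_n)=u_n'\,\delta_{r_n'}\,q_ne_n^{-1}\,\delta_{r_n}^{-1}.$$
So $\kappa(q_ne_n^{-1})\le C$, and in the limit $\kappa(q)\le C$.

*Property 2.* If $v_n\rightsquigarrow q$ and $k\in K_0$, then $v_nk\rightsquigarrow k^{-1}qk$.

*Property 3.* Let $\phi_t$ be the flow of the vector field $\omega^{-1}(Y)$. Suppose that $v_n\rightsquigarrow q$ and that $q\exp(tY)=n(t)q(t)$ on $[0,1]$. We claim that $\phi_1(v_n)$ exists for large $n$ and that $\phi_1(v_n)\rightsquigarrow q(1)$.

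Choose a principal connection on $\mathcal K$. For $u\in\mathcal K$ and $\xi\in\mathfrak n$, there is a unique connection-horizontal vector $\xi^\sharp(u)$ with
$$\omega(\xi^\sharp(u))=\xi+R_u\xi,\qquad R_u\xi\in\mathfrak p.$$
The linear map $R_u$ depends smoothly on $u$.

For fixed $r>0$, a curve $v=u\delta_rq$ satisfies
$$\operatorname{Ad}(q)\,\omega(\dot v)=\operatorname{Ad}(\delta_r^{-1})\,\omega(\dot u)+\dot q\,q^{-1}.$$
So $v$ is an integral curve of $\omega^{-1}(Y)$ if $(u,q)\in\mathcal K\times P$ solves
$$\dot u=\xi^\sharp(u),\qquad\dot q\,q^{-1}=(\operatorname{Ad}(q)Y)_{\mathfrak p}-\operatorname{Ad}(\delta_r^{-1})R_u\xi,\qquad\xi=\operatorname{Ad}(\delta_r)(\operatorname{Ad}(q)Y)_{\mathfrak n}.$$

Both $\operatorname{Ad}(\delta_r)|_{\mathfrak n}$ and $\operatorname{Ad}(\delta_r^{-1})|_{\mathfrak p}$ are polynomial in $r$, and the first vanishes at $r=0$. So the system extends smoothly to $r=0$. There it reduces to $\dot u=0$ and equation (5.2), which $q(t)$ solves on $[0,1]$. The claim follows from continuous dependence on initial values and parameters, together with compactness of $\mathcal K$.

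Since $Y\in\mathfrak n$, the claim with $q=e$ says that $v_n\rightsquigarrow e$ implies $\phi_1(v_n)\rightsquigarrow e$. Automorphisms commute with $\phi_1$. Applying the claim to both $v_n$ and $f_n(v_n)$ proves property 3.

Lemma 5.2 now gives $\Omega\subset G_0$. If the present lemma were false, there would be decompositions (5.1) with $|Z_n|_*/(1+\lambda_n)\to\infty$. Put $r_n=1/|Z_n|_*$. Then $r_n\to0$, $\lambda_nr_n\to0$, and
$$f_n(u_n\delta_{r_n})=u_n'\,\delta_{\lambda_nr_n}\,m_n\exp\big(\operatorname{Ad}(\delta_{r_n}^{-1})Z_n\big).$$
Here $|\operatorname{Ad}(\delta_{r_n}^{-1})Z_n|_*=1$, and the $m_n$ lie in a compact set by Lemma 5.1. A convergent subsequence gives an element of $\Omega$ outside $G_0$, a contradiction. ∎

### 5.4. The volume estimate

Let $f\in\mathcal F$, and regard $\lambda$ as a smooth function on $X$. All constants below are independent of $f$.

Take a unit speed curve tangent to $H$. Lift it and its image under $f$ to curves $u(t)$ and $u'(t)$ in $\mathcal K$, using the principal connection. Then
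$$\omega(\dot u)=\xi+R_u\xi,\qquad\omega(\dot u')=\xi'+R_{u'}\xi',$$
where $\xi\in\mathfrak g_{-1}$ has norm one. Differentiating $f(u)=u'p$ gives
$$\dot p\,p^{-1}=\operatorname{Ad}(p)(\xi+R_u\xi)-\xi'-R_{u'}\xi'.$$
The $\mathfrak n$-component gives $\xi'=\lambda\operatorname{Ad}(m)\xi$. The $\mathfrak g_0$-component is
$$\operatorname{Ad}(m)\big([Z_1,\xi]+(R_u\xi)_0\big)-(R_{u'}\xi')_0.$$
By Lemmas 5.1 and 5.3, this is $O(1+\lambda)$.

Since $\lambda=\chi(p)$ and $\chi$ is trivial on $\exp\mathfrak g^1$, we obtain $|(\log\lambda)'|\le C_2(1+\lambda)$. Equivalently, the function
$$\psi=\log(1+1/\lambda)$$
is $C_2$-Lipschitz for the Carnot–Carathéodory distance $\varrho$.

By regularity, $H$ generates the filtration of $TX$. So $X$ has finite $\varrho$-diameter, and the ball–box theorem gives $\operatorname{vol}B_\varrho(x,r)\ge c\,r^Q$ for all $x$ and all $r\le1$ [NSW].

Let $\varepsilon=1/\max\lambda$, with the maximum attained at $x_0$. Since $f$ is a diffeomorphism, $\int_X\lambda^Q=\operatorname{vol}X$. In particular $\varepsilon\le1$. The Lipschitz bound gives $\psi\le\varepsilon+C_2\varrho(x_0,\cdot)$, so $\psi$ is uniformly bounded. Therefore
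$$1/\lambda=e^\psi-1\le C_3\big(\varepsilon+\varrho(x_0,\cdot)\big).\tag{5.3}$$
It follows that
$$C_3^Q\operatorname{vol}X\ \ge\int_X\frac{dx}{(\varepsilon+\varrho(x_0,x))^Q}=Q\int_0^\infty\frac{\operatorname{vol}B_\varrho(x_0,r)}{(\varepsilon+r)^{Q+1}}\,dr\ \ge\frac{cQ}{2^{Q+1}}\int_\varepsilon^1\frac{dr}r.$$

Hence $\max\lambda$ is bounded above, uniformly in $f$. By (5.3), $\lambda$ is also uniformly bounded below. Lemmas 5.1 and 5.3 then confine $p$ in (5.1) to a compact subset of $P$.

So for fixed $u\in\mathcal K$, the set $\{f(u):f\in\mathcal F\}$ is relatively compact in $\mathcal G$. The orbit map $f\mapsto f(u)$ is a closed embedding of $\operatorname{Aut}$ in $\mathcal G$, by Kobayashi's theorem on automorphisms of a parallelism [Ko, Theorem I.3.2]. Therefore $\mathcal F$ is compact. This proves Theorem D. ∎

## 6. Proof of Theorem A

We use three properties of $D=\mathrm{BGG}(W)$; see [CSS, DH1] and [Go, §5].

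- It is an $\operatorname{Aut}$-equivariant graded Rockland sequence of differential operators.
- Its total bundle is $\mathcal G\times_PV$ for a $P$-module $V$, and its weights are the eigenvalues of $h$ on $V$.
- It is nowhere algebraically exact. Indeed, $V=H_*(\mathfrak g^1,W)\ne0$. The map $d_x(0)$ is induced by the Lie algebra cohomology differential on Kostant's harmonic elements, so it is zero.

The proof therefore also applies to the twisted de Rham sequence, and to the Dolbeault-type BGG sequences of complex geometries in [Go].

The implications (a)⇒(b)⇒(c) follow from the definitions. The implication (c)⇒(d) is Theorem C(1).

**(d)⇒(e).** In real rank at least two, this is Theorem D.

In rank one, Frances's theorem [Fr] says that a compact regular geometry with noncompact automorphism group is the model sphere. The Lie topology and the $C^0$ topology give the same notion of compactness here [FM].

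Frances takes the full isometry group of the hyperbolic space as model group. Applying his theorem after extension of the structure group shows that our geometry is flat and that $X$ is a sphere. Since $\dim X\ge2$, the developing map is a diffeomorphism onto $G/P$. So the geometry is the model, and $\operatorname{Aut}=G$.

**(e)⇒(a).** For compact groups, equivariant Heisenberg splittings exist by averaging [Go, Proposition 6.3]. This settles the relatively compact case.

In the rank one case we follow [Go, §6.2]. Here $P=K_0\{\delta_r\}\exp\mathfrak g^1$. Take a $K$-equivariant Heisenberg splitting, and consider its symbol $b$ at the base point of $G/P$. It is $K_0$-invariant.

The group $\exp\mathfrak g^1$ acts trivially on the osculating group and on the associated graded of $V$, so it fixes $b$. The element $\delta_r$ scales a symbol of order $q-p$ by $r^{q-p}$, and it scales $\operatorname{Hom}(V[p],V[q])$ by $r^{p-q}$. So it also fixes $b$.

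Thus $b$ is $P$-invariant at the base point. Since $G=KP$, the symbol is $G$-invariant. ∎

## 7. Proof of Theorem B

For compact $\Gamma$, the statement is [Go, Theorem 3], which we use as an input. If $\Gamma$ is not compact, Theorem A shows that $G$ has rank one, $X=G/P$ and $\Gamma\subset G$. We treat $\Gamma=G$ and define all classes for other $\Gamma$ by restriction. The passage to unitary representations follows the idea of [JK, Ju].

### The cycle

For a $P$-module $V$, let $V^u$ be the same space with $K_0$ acting as before and $\{\delta_r\}\exp\mathfrak g^1$ acting trivially. A $K_0$-invariant inner product makes $V^u$ a unitary $P$-module. The bundle $G\times_PV^u$ is isomorphic to $G\times_PV$ as a $K$-bundle. In Theorem B, $[E_W]$ means the class of the unitary $G$-bundle $G\times_PW^u$.

Now let $V$ be the total BGG module. Let $\rho$ be the unitarily induced representation of $G$ on $L^2(X;G\times_PV^u)$. It is covariant for $C(X)$.

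Choose $\Lambda$ to be $K$-invariant, and put $T=\Lambda D\Lambda^{-1}\in\Psi^0$. The symbol of $T$ is $K$-invariant. Dilations fix symbols of order zero, and $\{\delta_r\}\exp\mathfrak g^1$ acts trivially on $V^u$. As in §6, the symbol of $T$ is therefore $G$-invariant. The scalar Radon–Nikodym factor in $\rho$ does not affect principal symbols.

So $T$ and $T^*$ commute with $\rho(G)$ and $C(X)$ modulo compact operators. By Lemma 4.1, $T+T^*$ is invertible in the Calkin algebra. Let $F$ be an odd self-adjoint lift of its sign. Then $F^2-1$, the commutators $[F,f]$ for $f\in C(X)$, and
$$c(g)=\rho(g)F\rho(g)^{-1}-F$$
are all compact.

Norm continuity of $c$ follows from a standard Baire argument. Let $(k_i)$ be dense in the compact operators, and let $\varepsilon>0$. The sets $\{g:\|c(g)-k_i\|\le\varepsilon\}$ cover $G$, and they are closed because $c$ is strongly continuous. So one of them contains a nonempty open set $O$. For $g,g'\in O$,
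$$\|c(g^{-1}g')\|=\|c(g')-c(g)\|\le2\varepsilon.$$
Thus $c$ is continuous at the identity, and hence everywhere. We obtain a class $[\mathrm{BGG}(W)]_G\in KK_0^G(C(X),\mathbb C)$.

Its restriction to $K$ is Goffeng's class. Indeed, that class is defined by the phase of $D+B$, and it does not depend on the equivariant Rockland splitting $B$ [Go, §6.1]. By Lemma 4.1 we may take $\Lambda B\Lambda^{-1}=T^*\Delta^{-1}$ in the Calkin algebra. The path $T+T^*\Delta^{-t}$, for $0\le t\le1$, joins the two operators. It consists of invertible elements, because its square is $\Delta^{1-t}$.

### The formula

We use two facts from [Ka, §5]. First, there is an idempotent $\gamma\in KK^G(\mathbb C,\mathbb C)$ such that restriction maps $\gamma KK^G(A,\mathbb C)$ isomorphically onto $KK^K(A,\mathbb C)$, for every separable $G$-algebra $A$. Second, $\gamma$ restricts to $1$ on closed, almost connected, amenable subgroups.

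In rank one, $P$ is such a subgroup. Induction from $P$ [Ka, §3] shows that $\gamma$ acts as the identity on $C(G/P)$. Hence restriction is an isomorphism
$$KK_0^G(C(X),\mathbb C)\xrightarrow{\ \cong\ }KK_0^K(C(X),\mathbb C).\tag{7.1}$$

Define $\mathrm{Euler}_G(X)$ as the unique class that restricts to the class of the Euler operator $d+d^*$. By [Go, Theorem 3], the classes $[\mathrm{BGG}(W)]_G$ and $\mathrm{Euler}_G(X)\cap[E_W]$ have the same restriction to $K$. By (7.1), they are equal.

### Evaluation

The space $X$ is a sphere. Its dimension is odd unless $\mathfrak g=\mathfrak{so}(2n+1,1)$.

Suppose that $\dim X$ is odd. For an oriented orthonormal coframe $(e_i)$, let $S$ be the product of the operators $e_i\wedge{}+\iota_{e_i}$, multiplied by a constant so that it is a self-adjoint involution. Then $S$ is odd and $K$-invariant. It commutes with functions and anticommutes with $d+d^*$.

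Let $F_0$ be the bounded transform of $d+d^*$. The path $(\cos t)F_0+(\sin t)S$, for $0\le t\le\pi/2$, joins the Euler cycle to a degenerate cycle. So $\mathrm{Euler}_K(X)=0$, and the BGG class vanishes by (7.1).

Suppose instead that $X=S^{2n}$. As a $K$-bundle, $E_W\cong X\times W$. So the $K$-equivariant index of the BGG class is $2[W]\in R(K)$, which is nonzero. The $G$-equivariant index is the unique element of $\gamma KK^G(\mathbb C,\mathbb C)$ restricting to $2[W]$. For trivial $W$ it is $2\gamma$. ∎
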